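\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\centerline{\bf Proof:}\nopagebreak\medskip\noindent\ignorespaces}{\hfill$\square$\par\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{{\bf Gr}}
\newcommand{\SL}{{\bf SL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Integrable systems associated with submanifolds of $\Gr(3,n)$:\\ the parameter space, and the algebraic fourfolds in $\Gr(3,5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
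\maketitle

\begin{abstract}
A submanifold $X\subset\Gr(3,n)$ of codimension $n-3$ defines a determined first-order system $\Sigma(X)$ in three independent variables. Doubrov, Ferapontov, Kruglikov and Novikov showed that for $n=5$ the non-degenerate systems integrable by hydrodynamic reductions depend on $30$ parameters, or on $6$ modulo $\SL(5)$. They conjectured finite-dimensionality for all $n$, and asked which integrable fourfolds are algebraic. We prove the following.
\begin{itemize}
\item For every $n\ge5$ the parameter space has dimension exactly $(n+1)(2n-5)$. One component attains this dimension. It consists of images of period maps and has $(n+1)(n-4)$ moduli.
\item Almost all members of this component are transcendental, but the algebraic ones are Zariski dense.
\item For $n=5$ the integrable systems that are not linearly degenerate, generic or not, are classified by decorated partitions of $7$. The algebraic ones form seven explicit series.
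\end{itemize}
The proofs use no computer algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the problem}

Let $n\geq5$ and $m=n-3$, and let $X\subset\Gr(3,n)$ have codimension $m$. The system $\Sigma(X)$ describes the threefolds in $\C^n$ all of whose tangent spaces belong to $X$. Write a threefold as a graph ${\bf u}={\bf u}(x^1,x^2,x^3)\in\C^m$. Its tangent space is recorded by the $m\times3$ matrix $U=({\bf u}_1,{\bf u}_2,{\bf u}_3)$ of first derivatives, and in suitable coordinates $\Sigma(X)$ reads
\begin{equation}\label{main}
{\bf u}_3=f({\bf u}_1,{\bf u}_2).
\end{equation}
We work locally in the complex-analytic category. We call $X$ \emph{algebraic} if it is an open piece of an algebraic subvariety.

The \emph{parameter space} $\cP_n$ is the set of germs $f$ at $0\in\C^{2m}$ for which (\ref{main}) is non-degenerate and integrable. Doubrov, Ferapontov, Kruglikov and Novikov \cite{DFKN} proved by symbolic computation that $\dim\cP_5=30$, which leaves $6$ moduli. They also listed the linearly degenerate integrable systems, all of which are algebraic. They conjectured that $\cP_n$ is finite-dimensional for every $n$ and that its generic members are not algebraic, and they posed the problem of finding all algebraic integrable fourfolds in $\Gr(3,5)$. These questions are the subject of this paper. For the four-dimensional case $\Gr(4,6)$ see \cite{DFKN2}.

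\subsection{Non-degeneracy and hydrodynamic reductions}

For a row vector $\xi\in\C^3$ put
$$
M(\xi)=\xi_3\,{\rm Id}-\xi_1\,\partial f/\partial{\bf u}_1-\xi_2\,\partial f/\partial{\bf u}_2 .
$$
The system is \emph{non-degenerate} if the polynomial $\det M(\xi)$ is irreducible. For $n=5$ this is the condition of \cite{DFKN}. The \emph{dispersion curve} $C=\{\det M=0\}\subset\PP^2$ has degree $m$, and may have arbitrary singularities. A rank one matrix $r\xi$, where $r$ is a column, is tangent to $X$ if and only if $M(\xi)r=0$.

An $N$-component \emph{hydrodynamic reduction} \cite{GT,FK} is a map $U(R^1,\dots,R^N)$ into $X$ such that
\begin{equation}\label{red}
\partial_iU=r_i\xi_i,\qquad \partial_j\xi_i\in\langle\xi_i,\xi_j\rangle\quad(i\ne j),
\end{equation}
with pairwise non-proportional $\xi_i$. For $\xi_i=(1,\mu^i,\lambda^i)$ the second condition says that the flows with speeds $\mu^i$ and $\lambda^i$ commute. The system is \emph{integrable} if, for each $N$, its reductions depend on $N$ arbitrary functions of one variable. As in \cite[Sect.~2.1]{DFKN}, this means that the equations for reductions are in involution, so that their Goursat data are free: $N$ generic curves with rank one tangents through a generic point of $X$ are the coordinate axes of a reduction. Our necessary conditions use only $N=3$ and the freedom of the three initial directions.

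\subsection{Summary of results}

Sections \ref{sec:cond} and \ref{sec:per}, together with Theorems \ref{T2} and \ref{T3}, prove the conjecture in a sharp form:

\medskip
{\it For every $n\ge5$ the parameter space $\cP_n$ has dimension $(n+1)(2n-5)$. Exactly one component has this dimension, and it carries $(n+1)(n-4)$ moduli. Its members are transcendental outside a countable union of proper subvarieties.}
\medskip

For $n=5$, Theorem \ref{T2} replaces the count of moduli by a complete set of invariants, and Theorem \ref{T4} determines all algebraic cases.

The closest earlier construction is that of Odesskii and Sokolov \cite{OS}. Their hypergeometric systems of defect $m$ with $2m$ fields have the form (\ref{main}), and for $m=2$ they were identified in \cite{DFKN} with the generic integrable systems. Section \ref{sec:per} is a cohomological version of their construction that includes all confluences. The expectation that a few universal models account for generic integrable systems is formulated in \cite{OS2}.

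Several other ideas come from earlier work. Smith \cite{Smith} sorted integrable Hirota type equations by the root type of a binary octic; our binary form $\sigma$ plays a similar role. For the geometry of rank one directions see \cite{Cal}. Curves with jets of local coordinates go back to Krichever \cite{Kr}, kernels with a double pole appear as Darboux rotation coefficients in \cite{KoKo}, and confluent Lauricella functions were applied to hydrodynamic type systems in \cite{KK}.

\section{Integrability conditions and an upper bound}\label{sec:cond}

\subsection{The dispersion curve}

Fix a point of $X$ with tangent space $T$. Put $\Xi(U)={\bf u}_3-f$. We identify the normal space with $\C^m$ by $d\Xi$, so that the class of $r\xi$ is $M(\xi)r$.

Let $\nu:\tilde C\to C$ be the normalisation, $g$ its genus and $K$ its canonical bundle. At smooth points of $C$ the matrix $M$ has corank one. Hence we obtain vectors $\xi(p)$ and $r(p)$, $p\in\tilde C$, with $M(\xi(p))r(p)=0$. Their components are sections, without common zeros, of $A=\nu^*\cO(1)$ and of a line bundle $L$ respectively. Put $\zeta(p)=r(p)\xi(p)\in T$.

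Define a sheaf $\cL$ on $\PP^2$ by
$$
0\to\cO(-1)^m\xrightarrow{\ M^t\ }\cO^m\to\cL\to0 .
$$
Since the resolution has length one, $\cL$ is a torsion-free sheaf of rank one on $C$. It is therefore the $\cO_C$-submodule of $\nu_*L$ generated by the components of $r$. The resolution gives
$$
H^0(\cL)=\C^m,\qquad \chi(\cL)=m,\qquad H^0(\cL(1))=T^* .
$$
Consequently the $\zeta(p)$ span $T$. Also, $T$ is determined by $C$, $\cL$ and a basis of $H^0(\cL)$ up to scale.

\begin{lemma}\label{L1}
If $\nu(p)\ne\nu(q)$, then $r(p),r(q)$ are linearly independent, and so are $M(\xi(q))r(p)$, $M(\xi(p))r(q)$.
\end{lemma}

\begin{proof}
If either claim fails, then for every $\xi\in\langle\xi(p),\xi(q)\rangle$ the matrix $M(\xi)$ has a non-zero kernel on $\langle r(p),r(q)\rangle$. But $C$ contains no line.
\end{proof}

\subsection{Derivation of the conditions}

\begin{proposition}\label{P1}
Let (\ref{main}) be non-degenerate and integrable. At each point of $X$ there is a unique meromorphic section $\beta$ of $A\boxtimes L$ on $\tilde C\times\tilde C$ such that
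\begin{equation}\label{ker}
d^2f(\zeta(p),\zeta(q))=\beta(p,q)\,M(\xi(q))r(p)+\beta(q,p)\,M(\xi(p))r(q).
\end{equation}
A germ in $\cP_n$ is determined by its $2$-jet.
\end{proposition}

\begin{proof}
By Lemma \ref{L1}, the identity $\partial_j(r_i\xi_i)=\partial_i(r_j\xi_j)$ gives
\begin{equation}\label{Dar}
\partial_j\xi_i=\beta_{ij}\xi_j+\gamma_{ij}\xi_i,\qquad
\partial_jr_i=\beta_{ji}r_j-\gamma_{ij}r_i,\qquad
\partial_i\partial_jU=\beta_{ij}r_i\xi_j+\beta_{ji}r_j\xi_i
\end{equation}
for some functions $\beta_{ij},\gamma_{ij}$. In particular, the second condition in (\ref{red}) follows from the first. Differentiating $\Xi(U(R))=0$ twice gives (\ref{ker}) for generic data. By Lemma \ref{L1} and continuity it holds at every point of $X$, with unique coefficients.

For a generic triple of directions $\xi_1,\xi_2,\xi_3$ are independent. The $\xi_j$-component of $\partial_k\partial_j\xi_i=\partial_j\partial_k\xi_i$ is
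$\partial_k\beta_{ij}=\beta_{ik}\beta_{kj}+(\gamma_{ik}-\gamma_{jk})\beta_{ij}$.
It follows that $\partial_1\partial_2\partial_3U=\sum\beta_{ij}\beta_{jk}r_i\xi_k$, summed over the permutations $(i,j,k)$ of $(1,2,3)$. Differentiating $\Xi=0$ three times, we get
\begin{equation}\label{third}
d^3f(\zeta_1,\zeta_2,\zeta_3)=\sum_{(i,j,k)}\Big(\beta_{ij}\beta_{jk}M(\xi_k)r_i-\beta_{ij}\,d^2f(r_i\xi_j,\zeta_k)\Big),\qquad\zeta_i=r_i\xi_i .
\end{equation}
By continuity this holds for all triples of distinct smooth points of $C$.

Choose three disjoint sets of $2m$ smooth points of $C$, each giving a basis of $T$. Continue these points holomorphically to nearby $1$-jets. Solving (\ref{ker}) by a holomorphic left inverse, we express the $\beta_{ij}$ as holomorphic functions of the $2$-jet. Then (\ref{third}) becomes a system $d^3f=\mathcal R(df,d^2f)$, with $\mathcal R$ holomorphic near the given $2$-jet. All integrable germs with that $2$-jet satisfy this system, so they coincide.
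\end{proof}

We call a non-degenerate $2$-jet \emph{admissible} if it satisfies (\ref{ker}) for some $\beta$, and we call $\beta$ its \emph{kernel}. Given $T$, the kernel determines $d^2f$.

\subsection{Counting admissible jets}

Singularities of $C$ can enlarge the space of kernels, but they restrict $T$. We now compare the two effects. The sheaf $\cO'=\{\phi\in\nu_*\cO_{\tilde C}:\phi\cL\subset\cL\}$ is the structure sheaf of a partial normalisation $C'$ of $C$. Put
$$
\delta=\dim(\nu_*\cO_{\tilde C}/\cO'),\qquad h=\dim H^0(\cO'(1))-1 .
$$
Then $C'$ has arithmetic genus $g'=g+\delta$, and $2\le h\le m$.

\begin{lemma}\label{L2}
A kernel is holomorphic off the diagonal, and has a pole of order at most two on it. For fixed $T$ the kernels form a vector space of dimension at most $m(h+1)+4m+6+\delta$.
\end{lemma}

\begin{proof}
By Lemma \ref{L1}, $\beta$ is holomorphic outside the diagonal and a finite set, hence outside the diagonal. Let $p$ be a smooth point of $C$ and $\eta(p)$ a left null vector of $M(\xi(p))$. Then (\ref{ker}) gives
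\begin{equation}\label{tan}
\eta(p)\,d^2f(\zeta(p),\zeta(q))=\beta(p,q)\;\eta(p)M(\xi(q))r(p).
\end{equation}
The linear form $\xi\mapsto\eta(p)M(\xi)r(p)$ is proportional to the differential of $\det M$, so it defines the tangent line at $p$. For generic $p$ it vanishes to order exactly two at $q=p$. This bounds the pole.

For all but finitely many $p$ the tangent line misses the singular points of $C$. Fix such a $p$ and a singular point $s$. The left side of (\ref{tan}) lies in $T^*=H^0(\cL(1))$, so $\beta(p,\cdot)\in\cL_s$. By (\ref{ker}), multiplication by $\beta(\cdot,p)$ now sends the components of $M(\xi(p))r(\cdot)$ into $\cL(1)_s$. These components span the annihilator of $r(p)$ in $H^0(\cL)$. The fibre of $\cL$ at $s$ is $(\ker M(s))^*$, and $r(p)\notin\ker M(s)$ because $C$ contains no line. So the components generate $\cL_s$, and we have
\begin{equation}\label{loc}
\beta(p,\cdot)\in\cL_s,\qquad\beta(\cdot,p)\in\cO'(1)_s .
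\end{equation}

Define a differential operator $\cD:KA^{-1}\to L$ of order at most one by
\begin{equation}\label{D}
(\cD\psi)(q)=\Res_{p=q}\beta(p,q)\psi(p).
\end{equation}
Near $s$ the residue is an integral over fixed circles around the points of $\nu^{-1}(s)$. By (\ref{loc}), $\cD$ therefore takes values in $\cL$. Let $L^\flat$ be the largest $\nu_*\cO_{\tilde C}$-submodule of $\cL$. It is a line bundle on $\tilde C$ with $\chi(L^\flat)\le m$, so $\deg L^\flat\le m+g-1$. We count in three steps.

First let $\sigma$ be the symbol of $\cD$. For $\phi\in\cO'$ and all $\psi$ we have $\sigma\psi\,d\phi=\cD(\phi\psi)-\phi\cD\psi\in\cL$, so these sections lie in $L^\flat$. The $d\phi$ generate $K(-\Delta)$, where $\Delta$ is the ramification divisor of $\tilde C\to C'$. At a point of multiplicity $e$ in $\Delta$ the germs $z,\dots,z^e$ are independent modulo $\cO'$, jointly over all such points, so $\deg\Delta\le\delta$. Thus $\sigma$ is a section of $L^\flat AK^{-2}(\Delta)$, of degree at most $2m+3+\delta$. This gives at most $2m+4+\delta$ dimensions.

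If $\sigma=0$, then $\cD$ is a section of $L^\flat AK^{-1}$, of degree at most $2m+1$. This gives at most $2m+2$ dimensions.

If $\cD=0$, then $\beta$ is holomorphic, and by (\ref{loc}) it lies in $H^0(\cO'(1))\otimes H^0(\cL)$. This gives at most $m(h+1)$ dimensions.
\end{proof}

We need four classical facts. Put $p_C=(m-1)(m-2)/2$.
\begin{itemize}
\item Integral plane curves of degree $m$ and geometric genus $g$ depend on at most $3m-1+g$ parameters \cite[Ch.~3B]{HM}.
\item On such a curve, rank one torsion-free sheaves of given Euler characteristic depend on $p_C$ parameters \cite{AIK}.
\item The conductor $\mathfrak c$ of $\cO'$ has colength at most $2\delta$ in $\nu_*\cO_{\tilde C}$ \cite[Ch.~IV]{Serre}.
\item An integral curve of degree $m$ spanning $\PP^h$ has arithmetic genus at most
$\pi(h)=\sum_{i\ge1}\max\{0,\,m-1-i(h-1)\}$ (Castelnuovo; see \cite[Ch.~3]{Harris}).
\end{itemize}

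\begin{proposition}\label{P2}
The admissible jets at the origin with $g'>0$ lie in an algebraic set of dimension less than $2m^2+9m+4$.
\end{proposition}

\begin{proof}
Fix $g,\delta,h$; this divides the admissible jets into finitely many constructible sets. We have $\mathfrak cL=\mathfrak c\cL\subset\cL\subset\nu_*L$. For given $C$ there are finitely many choices of $\mathfrak c$ and of $\deg L$. The bundle $L$ depends on $g$ parameters, and $\cL/\mathfrak cL$ is a subspace of a space of dimension at most $2\delta$. So $\cL$ depends on at most $\min(p_C,g+\delta^2)$ parameters.

Add $m$ parameters for $f(0)$, $3m-1+g$ for $C$, $m^2-1$ for the basis of $H^0(\cL)$, and the bound of Lemma \ref{L2}. The total is
$$
2m^2+9m+4+\big[\,g'+\min(p_C,\,g+\delta^2)-m(m-h)\,\big].
$$
We show that the bracket is negative. Since $g'>0$, we have $m\geq 3$. The system $|\cO'(1)|$ maps $C'$ birationally onto a curve of degree $m$ spanning $\PP^h$, so $g'\le\pi(h)$.

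If $h\ge(m+1)/2$, then $g'\le\pi(h)=m-h\le(m-1)/2$, and
$$
g'+g+\delta^2\le g'(g'+1)<mg'\le m(m-h).
$$
If $2\le h\le(m+1)/2$, the bracket is at most $\pi(h)+p_C-m(m-h)$. This is a convex function of the real variable $h$. Its values at the ends of the interval are $-(m-2)$ and $-(m-1)/2$, so it is negative throughout.
\end{proof}

Suppose now that $g'=0$. Then $\tilde C=\PP^1$ and $\cL=\nu_*\cO(m-1)$. In an affine coordinate the components of $\xi$ are polynomials of degree at most $m$, and those of $r$ form a basis of the polynomials of degree at most $m-1$. By Lemma \ref{L2},
\begin{equation}\label{B}
\beta(p,q)=\frac{B(p,q)}{(p-q)^2}=\frac{\sigma(q)}{(p-q)^2}+\frac{\tau(q)}{p-q}+O(1),\qquad \cD=\sigma\frac{d}{dq}+\tau,
\end{equation}
where $B$ is a polynomial of bidegree at most $(m+2,m+1)$. Thus $\sigma$ is a binary form of degree $2m+3$. Also $\deg\tau\le 2m+2$, and the coefficient of $q^{2m+2}$ in $\tau$ is $m+2$ times that of $q^{2m+3}$ in $\sigma$.

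We call an admissible jet \emph{principal} if $g'=0$ and $\sigma\ne0$.

\section{Integrable systems in terms of periods}\label{sec:per}

In this section we show that every principal jet extends to an integrable system.

\subsection{A flat bundle}

A \emph{type} is an unordered collection of triples $(k_a,j_a,\rho_a)$, $a=1,\dots,\ell$, with integers $1\le j_a\le k_a$ and $\rho_a\in\C$, such that
$$
\sum k_a=2m+3,\qquad\sum\rho_a=m+2 .
$$
Put $e_a=z^{\rho_a}$ if $j_a=1$, and $e_a=z^{\rho_a}\exp(z^{1-j_a})$ otherwise. Let $Y$ be the variety of collections $y$ of jets
$$
p=p_a+t_{a,1}z+\dots+t_{a,k_a-1}z^{k_a-1}\pmod{z^{k_a}},
$$
with distinct $p_a\in\C$ and $t_{a,1}\ne0$. It is irreducible of dimension $2m+3$. Near $p_a$ we write $z$ for a local coordinate with this jet, and $\cO$ for the holomorphic germs. Let $\theta(p)$ be the sum of the principal parts of the functions $z^{1-j_a}$ at the points $p_a$, and set
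$$
\Phi=e^{\theta(p)}\prod(p-p_a)^{\rho_a},\qquad\sigma=\prod(p-p_a)^{k_a}.
$$
Near $p_a$ we have $\Phi\cO=e_a\cO$.

Let $\cM$ be the space of products of $\Phi$ with rational functions having no poles at the $p_a$. Let $\cZ$ be the space of forms in $\sigma^{-1}\cM\,dp$ with no residues on $\PP^1\setminus\{p_a\}$. Define $\cH(y)=\cZ/d\cM$. The forms in $\cZ$ that are holomorphic outside the $p_a$ make up the space
$$
F(y)=\{Q\Phi\sigma^{-1}dp:\ \deg Q\le m-1\}.
$$
It injects into $\cH(y)$, since every non-zero element of $\cM$ has a pole outside the $p_a$.

The principal parts of the local primitives of $\omega\in\cZ$ at its other poles define a class in $H^1(\PP^1,\cO(-m-2))$. This identifies $\cH(y)/F(y)$ with that group: all principal parts occur, because $H^1(\PP^1,\cO(m-1))=0$. By Serre duality, $\cH(y)/F(y)$ is dual to the polynomials $P$ of degree at most $m$, under the pairing
$$
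\langle\omega,P\rangle=\sum_{c\notin\{p_a\}}\Res_c\Big(\frac{P\,dp}{\Phi}\int\omega\Big).
$$
So $\cH$ is an algebraic vector bundle of rank $2m+1$ on $Y$.

For a vector field $\partial$ on $Y$ choose $w$, rational in $p$, that agrees modulo $z^{k_a}$ with the derivative of the $a$-th jet at fixed $z$. This identifies $T_yY$ with $\C[p]/(\sigma)$. In the coordinates $(y,z)$ the field $D=\partial+w\partial_p$ has the form $\partial+O(z^{k_a})\partial_z$. Hence its Lie derivative $L_D$ preserves families in $\cM$ and in $\cZ$. Put
$$
\nabla_\partial[\omega]=[L_D\omega].
$$
Another choice of $w$ changes $L_D\omega$ by an element of $d\cM$. The commutator of two fields $D$ is a field of the same kind. So $\nabla$ is a flat algebraic connection. We call the values of flat functionals on algebraic sections of $\cH$ \emph{periods}.

\subsection{Integrability of the period map}

Choose a local flat basis $du^1,\dots,du^m,dx^1,\dots,dx^{m+1}$ of $\cH$ such that $\Lambda=\langle dx^k\rangle$ is complementary to $F$. There are unique forms $\omega^\alpha=\varphi^\alpha dp\in F(y)$, $\varphi^\alpha=Q^\alpha\Phi/\sigma$, with
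$$
[\omega^\alpha]=du^\alpha-\sum_k\hat U^\alpha_k(y)\,dx^k .
$$
Let $P_1,\dots,P_{m+1}$ be the polynomials dual to the $dx^k$. Let $U$ consist of the first three columns of $\hat U$.

\begin{proposition}\label{P3}
Suppose that $P_1,P_2$ have no common zero on $\PP^1$, and that $P=(P_1,P_2,P_3)$ maps $\PP^1$ birationally onto its image in $\PP^2$. Then the local fibres of $U$ are the orbits of the M\"obius group, and the image $X$ of $U$ defines a non-degenerate integrable system (\ref{main}). Its jets are principal, with $\xi=P$, $r=Q$, symbol $\sigma$, and $\tau/\sigma=\Phi'/\Phi$.
\end{proposition}

\begin{proof}
For $c\in\C\setminus\{p_a\}$ consider the forms in $\cZ$ whose only pole outside the $p_a$ has principal part $dp/(p-c)^2$. Exactly one of them has its class in $\Lambda$; call it $\Omega_c=b(c,p)\,dp$. We have $\langle\Omega_c,P_k\rangle=-P_k(c)/\Phi(c)$.

Let $s_c\in T_yY$ correspond to $w=1/(c-p)$. For this $w$, the form $L_D\omega^\alpha$ has class in $\Lambda$ and principal part $\varphi^\alpha(c)\,dp/(p-c)^2$. Therefore
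\begin{equation}\label{var}
L_D\omega^\alpha=\varphi^\alpha(c)\,\Omega_c,\qquad d\hat U^\alpha_k(s_c)=\frac{Q^\alpha(c)P_k(c)}{\sigma(c)} .
\end{equation}
The $s_c$ span $T_yY$, so in general $d\hat U^\alpha_k(w)=\sum_a\Res_{p_a}Q^\alpha P_k\,w\,dp/\sigma$.

The products $Q^\alpha P_1$, $Q^\alpha P_2$ form a basis of the polynomials of degree at most $2m-1$. Hence $dU$ has rank $2m$, its kernel is $\{\deg w\le2\}$, and the first two columns of $U$ are coordinates on $X$. By (\ref{var}), $\det M$ vanishes on the irreducible curve $P(\PP^1)$ of degree $m$. So $X$ is non-degenerate, with $\xi=P$ and $r=Q$. Comparing Euler characteristics gives $\cL=\nu_*\cO(m-1)$.

To construct reductions we use the Gibbons--Tsarev system \cite{GT},
$$
\partial_ic_j=\frac{\partial_iW}{c_i-c_j},\qquad\partial_i\partial_jW=\frac{2\,\partial_iW\partial_jW}{(c_i-c_j)^2}\qquad(i\ne j).
$$
It is in involution: $c_i$ and $W$ can be prescribed along the $i$-th axis, with the $c_i(0)$ distinct. It expresses the commutativity of the fields $D_i=\partial_i+\frac{\partial_iW}{c_i-p}\partial_p$. Transporting the jets $y$ by these fields gives a map $y(R)$ with $\partial_iy=\partial_iW\,s_{c_i}$. By (\ref{var}),
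$$
\partial_iU=r_i\xi_i,\qquad r_i=\varphi(c_i),\qquad\xi_i=\partial_iW\,P(c_i)/\Phi(c_i).
$$
So $U(y(R))$ is a reduction. A generic curve in $X$ with rank one tangents lifts, by solving an ODE, to a curve through $y$ whose velocity has the form $W's_c$. Given $N$ such curves, we use their lifts as Goursat data. This proves integrability.

Finally, $\partial_ir_j=(D_i\varphi)(c_j)\equiv\partial_iW\,b(c_i,c_j)\,r_i$ modulo $r_j$, by (\ref{var}). Comparison with (\ref{Dar}) gives $\beta_{ij}=\partial_iW\,b(c_i,c_j)$. In the normalisation $\xi=P$, $r=Q$ this reads
\begin{equation}\label{model}
\beta(p,q)=\sigma(q)\frac{\Phi(p)}{\Phi(q)}\,b(p,q)=\frac{\sigma(q)}{(p-q)^2}+\frac{\sigma(q)\Phi'(q)/\Phi(q)}{p-q}+O(1).
\end{equation}
\end{proof}

\subsection{Dimension of the parameter space}

By Proposition \ref{P1} we may regard $\cP_n$ as a set of $2$-jets.

\begin{theorem}\label{T1}
Let $n\ge5$. Every principal jet is the jet of a unique integrable system, and this system is given by Proposition \ref{P3}. The principal jets form an irreducible constructible set $\cP_n^0\subset\cP_n$ of dimension $(n+1)(2n-5)$. The rest of $\cP_n$ lies in an algebraic set of smaller dimension.
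\end{theorem}

\begin{proof}
Take a principal jet with data $\xi,r,\beta$. Choose the coordinate $p$ so that $\deg\sigma=2m+3$, and rescale $\xi$ to make $\sigma$ monic. Let $p_a$ be the roots of $\sigma$, and put
\begin{equation}\label{type}
k_a=\operatorname{ord}_{p_a}\sigma,\qquad j_a=\max\{1,\,-\operatorname{ord}_{p_a}(\tau/\sigma)\},\qquad\rho_a=\Res_{p_a}\frac{\tau\,dp}{\sigma}.
\end{equation}
This is a type, by the relation between the leading coefficients of $\tau$ and $\sigma$. Write $\int\tau\,dp/\sigma=\theta+\sum\rho_a\log(p-p_a)$ with $\theta$ rational, and take $z=\theta^{1/(1-j_a)}$ at the points with $j_a>1$. We obtain $y\in Y$ with $\Phi'/\Phi=\tau/\sigma$.

For any $\Lambda$, the kernel (\ref{model}) differs from the given one by a polynomial of bidegree at most $(m,m-1)$. Replacing $\Lambda$ by the graph of a linear map $\lambda:\Lambda\to F(y)$ adds $\lambda([\Omega_c])$ to $\Omega_c$. This adds $\sum_kP_k(p)\tilde Q_k(q)$ to (\ref{model}), with arbitrary polynomials $\tilde Q_k$ of degree at most $m-1$. So we can match the kernels. Now choose the $dx^k$ so that $P=\xi$, and the $du^\alpha$ so that $Q=r$ and $U(y)$ is the given point. Proposition \ref{P3} then gives a system with the prescribed jet.

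This construction applies to every $B$ in (\ref{B}) with $\sigma\neq0$. Hence $\cP_n^0$ is the image of a Zariski open subset of the vector space of quadruples $(f(0),\xi,r,B)$. The jet determines the quadruple up to M\"obius transformations and rescalings of $\xi$ and $r$. Thus
$$
\dim\cP^0_n=m+3(m+1)+m^2+(m+3)(m+2)-5=2m^2+9m+4=(n+1)(2n-5).
$$
The condition $\sigma=0$ lowers this count by $2m+4$. All other jets in $\cP_n$ are covered by Proposition \ref{P2}.
\end{proof}

\section{$\SL(n)$-equivalence: moduli and complete invariants}

An element of $\SL(n)$ relating two points of our affine chart is composed of translations, a map $U\mapsto g_1Ug_2$, and a map $U\mapsto U(1+ZU)^{-1}$ applied at $U=0$. Equation (\ref{ker}) is covariant under the first two. The last equals $U-UZU+\cdots$, so it acts by
\begin{equation}\label{nil}
\beta(p,q)\mapsto\beta(p,q)-\xi(p)Zr(q),
\end{equation}
and does not change the operator (\ref{D}). Hence the divisor of $\sigma$ and the meromorphic connection $\sigma^{-1}\cD$ on $KA^{-1}$ are invariants. In particular, so is the type (\ref{type}) of a principal jet.

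\begin{lemma}\label{L3}
Suppose that an element of $\SL(n)$ preserves $X$, fixes a point with principal jet, and acts trivially on the curve $\tilde C$ at that point. Then it is scalar.
\end{lemma}

\begin{proof}
Put the point at $U=0$. All $r(p)$ are eigenvectors of $g_1$, and all $\xi(p)$ are eigenvectors of $g_2$. So both matrices are scalar. The dilation $U\mapsto\lambda U$ divides $\sigma$ by $\lambda$, so $\lambda=1$. Then (\ref{nil}) gives $Z=0$.
\end{proof}

Letting $q\to p$ in (\ref{tan}) shows that $\sigma=0$ if and only if $\eta(p)\,d^2f(\zeta(p),\zeta(p))=0$ for all $p$. This says that each characteristic speed has zero derivative along its eigenvector, which is the condition of linear degeneracy. For $n=5$ the curve $C$ is a smooth conic. So the jet of a non-degenerate integrable fourfold is principal unless it is linearly degenerate.

\begin{theorem}\label{T2}
{\rm(a)} If $\sigma$ has simple roots, the system has discrete stabiliser in $\SL(n)$. Thus $\cP_n^0$ has $(n+1)(n-4)$ moduli.

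{\rm(b)} Consider connected fourfolds in $\Gr(3,5)$ that are non-degenerate, integrable and nowhere linearly degenerate. Up to $\SL(5)$ and analytic continuation within this class, they correspond bijectively to the types
$$
\{(k_a,j_a,\rho_a)\},\qquad1\le j_a\le k_a,\qquad\sum k_a=7,\qquad\sum\rho_a=4 .
$$
The fourfold of a given type is the image of the period map $y\mapsto F(y)^\perp$.
\end{theorem}

\begin{proof}
(a) By Proposition \ref{P3}, the cross-ratios of the roots of $\sigma$ provide local coordinates on $X$. They are invariants, so a one-parameter group of symmetries fixes $X$ pointwise. It then acts trivially on $T$ and on $\tilde C$, and is trivial by Lemma \ref{L3}. The generic local orbits in $\cP^0_n$ therefore have codimension $(n+1)(2n-5)-(n^2-1)=(n+1)(n-4)$.

(b) For $m=2$ we have $U=\hat U$, and $P$ is a basis of the quadratic polynomials. So Proposition \ref{P3} applies to every type and every $y$, for a generic flat basis. Different flat bases give equivalent fourfolds. By Theorem \ref{T1} every germ in our class arises in this way, so the type is locally constant on $X$. Since $Y$ is connected, two germs of the same type are related by continuation and a change of basis.
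\end{proof}

\section{Algebraic submanifolds: examples and classification}

\subsection{Generic systems}\label{sec:gen}

If all $k_a=1$ and no $\rho_a$ is an integer, then $\cH$ is the first cohomology of $\PP^1\setminus\{p_a\}$ twisted by $\Phi$, and its periods are Lauricella functions. We use the following facts about this local system, for any $\ell\ge4$ points with non-integer exponents of integer sum \cite{Sas,DM,CW}; see also \cite[Sect.~2.1]{Bod}.

It is irreducible, of rank $\ell-2$, with regular singularities. The loop in which $p_a$ goes once around $p_b$ acts as the identity plus an operator of rank one, with determinant $\exp(\pm2\pi i(\rho_a+\rho_b))$. For rational $\rho_a$ the monodromy is finite if and only if the fractional parts satisfy
\begin{equation}\label{Sch}
\sum_a\{s\rho_a\}\in\{1,\ell-1\}\quad\text{for all integers $s$ prime to the common denominator of the $\rho_a$.}
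\end{equation}
This forces $\ell\le6$. The solutions are known; for $\ell=4$ they form Schwarz's list.

\begin{theorem}\label{T3}
Let $n\ge5$. A member of $\cP_n^0$ with all $k_a=1$ and all $\rho_a$ irrational is not algebraic. Nevertheless, the algebraic members are Zariski dense in $\cP_n^0$.
\end{theorem}

\begin{proof}
Put $S_y=F(y)^\perp\subset\cH^*$ and $V=\{x^4=\dots=x^{m+1}=0\}$, so that $X=\{S_y\cap V\}$. By (\ref{var}), the spaces $S_y\cap V$ span $V$, and no non-zero flat vector lies in all $S_y$.

Suppose that $X$ is algebraic. The cross-ratios of the $p_a$ are algebraic functions of the $2$-jet, and they are coordinates on $X$. Hence $U$ is an algebraic function on $Y$. Some $\rho_a+\rho_b$ is irrational, so the monodromy on $\cH^*$ contains a reflection $\mu=1+v\otimes\phi$ of infinite order. A power $\mu^N$ fixes the germ of $U$, that is, $S_y\cap V=\mu^NS_y\cap V$.

For $x\in S_y\cap V$ it follows that $\phi(x)v\in S_y$. Since $v\notin S_y$ for generic $y$, we get $V\subset\ker\phi$. The same holds for every conjugate of $\mu$. So $V$ lies in a proper invariant subspace, contrary to irreducibility.

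Now take all $k_a=1$, and let $\rho_2,\dots,\rho_{2m+3}$ be positive integers. Then every form in $\cZ$ is rational and has no residue except possibly at $p_1$, so it has a rational primitive. The $2m+1$ functionals $\int_{p_2}^{p_a}$, $a\geq3$, are flat. They vanish simultaneously only on $d\cM$, and they take rational values on rational sections. So $U$ is rational and $X$ is algebraic.

These exponents are Zariski dense in the hyperplane $\sum\rho_a=m+2$. For fixed $\sigma$ with simple roots, the map $B\mapsto(\rho_a)$ is an affine surjection onto that hyperplane. Density follows.
\end{proof}

\subsection{The list for $\Gr(3,5)$}

From now on $n=5$. We refer to the triples of a type as its points. A point is \emph{regular} if $j_a=1$, and \emph{integral} if moreover $\rho_a\in\mathbb Z$. An integral point is an \emph{endpoint} if $\rho_a>0$ and a \emph{puncture} if $\rho_a<k_a$. It is \emph{resonant} if it is both.

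\begin{theorem}\label{T4}
The fourfold of Theorem \ref{T2}(b) is algebraic if and only if its type is one of
\begin{itemize}
\item[\rm(A)] $\{(7,2,4)\}$;
\item[\rm(B)] $\{(k,2,4-\rho),\,(7-k,1,\rho)\}$, where $2\le k\le4$ and $\rho\in\mathbb Q\setminus\{1,\dots,6-k\}$;
\end{itemize}
or all its $\ell$ points are regular and at least one of the following holds:
\begin{itemize}
\item[\rm(C)] all $\rho_a$ are integers, and there is just one endpoint or just one puncture;
\item[\rm(D)] all $\rho_a$ are rational, exactly two are not integers, and there are no endpoints or no punctures;
\item[\rm(E)] $\ell=2$ and $\min k_a\le2$;
\item[\rm(F)] $\ell=3$, and each point with $k_a\ge3$ is non-resonant and has rational $\rho_a$;
\item[\rm(G)] $4\le\ell\le6$, all $\rho_a\in\mathbb Q\setminus\mathbb Z$, and (\ref{Sch}) holds.
\end{itemize}
\end{theorem}

Together with the linearly degenerate systems of \cite[Sect.~4.2]{DFKN}, these are all the non-degenerate algebraic integrable fourfolds.

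\medskip\noindent{\bf Example 1.}
Solving (\ref{ker}) at one point gives the types of three familiar systems. They are dKP, the B\"acklund transformation between dKP and mdKP, and the Boyer--Finley equation.
\begin{center}\small
\begin{tabular}{|l|c|l|l|}\hline
System & $B(p,q)$ & Type & Algebraic\\ \hline
$v_1=u_2,\ \ u_3=v_2+u_1^2/2$ & $1$ & $(7,1,4)$ & yes\\
$v_2=u_1+v_1^2/2,\ \ v_3=u_2+u_1v_1+v_1^3/3$ & $q$ & $(1,1,0),(6,1,4)$ & yes\\
$u_1=v_3,\ \ v_2=e^{u_3}$ & $p^2q^2$ & $(4,1,2),(3,1,2)$ & no\\ \hline
\end{tabular}
\end{center}

\noindent{\bf Example 2.}
Take six points $(1,1,1)$ and one point $(1,1,-2)$, and move the last to infinity. Then $F=\langle dp,\,p\,dp\rangle$, and the periods are the differences of the vectors $(p_a,p_a^2/2)$. The resulting integrable system says that the six points
$$
(0,0),\quad(1,0),\quad(0,1),\quad(u_1,v_1),\quad(u_2,v_2),\quad(u_3,v_3)
$$
lie on a common parabola. It is algebraic and has discrete stabiliser.

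\subsection{A criterion of algebraicity}

Let $G$ be the differential Galois group of $(\cH,\nabla)$ over $\C(Y)$, with identity component $G^0$ and Lie algebra $\mathfrak g$. We use its standard properties \cite[Ch.~1 and App.~D]{PS}. It contains the monodromy group and preserves algebraic flat subbundles. The $G^0$-invariant elements of the field of periods are algebraic over $\C(Y)$. The Zariski closure of the graph of a period matrix is generically a $G$-torsor over $Y$.

By the last property, the Zariski closure of $X$ is $G$-invariant and has the dimension of $G\cdot X$. So \emph{$X$ is algebraic if and only if $\mathfrak g$ consists of infinitesimal symmetries of $X$.} Here and in Lemma \ref{L5} we may replace $Y$ by an algebraic slice for the M\"obius action, since the slice has the same image.

\medskip\noindent{\bf Symmetries.}
We drop the index $a$ from $k,j,\rho,e$ when no confusion can arise. For $k>j$ put $B_a=z^{j-k}e\cO/e\cO$. Given $\psi\in B_a$, choose a rational multiple $\Psi$ of $\Phi$ that represents $\psi$ at $p_a$ and lies in $e_b\cO$ at the other $p_b$. Set $\iota_a(\psi)=[d\Psi]\in\cH$.

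This section is flat, because $D\Psi\in\cM$. It becomes algebraic after multiplication by $\kappa_a=(\Phi/e_a)(p_a)$. Hence $G$ acts on $\iota_a(B_a)$ by scalars, through its action on $\kappa_a$. If $\iota_a(\psi)=0$, then $\Psi$ is constant modulo $\cM$. So $\iota_a$ is injective unless all points are integral and $a$ is the only endpoint, which falls under (C).

Let $\Gamma$ be the group of reparametrisations of the jets generated by the fields $\chi(z)\partial_z$ with $\chi=O(z^{j_a})$ at $p_a$. It acts on $Y$ without changing $\Phi$, $\cM$, $\cZ$ or $F$, and it preserves $\nabla$. It therefore acts on $X$ by linear transformations. The generator corresponding to $\chi\partial_z$ at $p_a$ is, up to sign,
$$
N_\chi[\omega]=\iota_a(\chi\,\omega/dz).
$$
It kills $\iota_b(B_b)$ for $b\ne a$, and $N_\chi\iota_a(\psi)=\iota_a(\chi\psi')$.

\begin{lemma}\label{L4}
The infinitesimal symmetries of $X$ in $\mathfrak{gl}(5)$ are spanned by the scalars and the $N_\chi$.
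\end{lemma}

\begin{proof}
Let $g_t$ be a one-parameter group of symmetries. For $\deg w\le2$ the form $L_D\omega^\alpha$ lies in $F$ and has class in $\Lambda$, so it vanishes. Thus moving $y$ by a M\"obius map only reparametrises $\tilde C$. We can therefore choose $y_t$ over $g_tU(y)$ so that $g_t$ acts on the curves as the identity in the coordinate $p$.

The invariance of $\cD$ shows that $y_t$ and $y$ have the same $p_a$ and the same $\Phi$. Hence $y_t=h_ty$ with $h_t\in\Gamma$. By Lemma \ref{L3}, $h_t^{-1}g_t$ is scalar.
\end{proof}

\noindent{\bf A decomposition.}
For non-resonant $a$ put $\cH_a=\iota_a(B_a)$, which is zero if $k=j$. For resonant $a$ let $\cH_a$ be spanned by the $\iota_a(z^s)$ with $\rho-k<s<\rho$ and $s\ne0$. Let $\cH_0$ consist of the classes of forms that lie in $z^{-j}e\cO\,dz$ at non-resonant points, and in $\C\,dz/z+z^{\rho-1}\cO\,dz$ at resonant points. These local conditions are preserved by $L_D$.

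The map $d:B_a\to z^{-k}e\cO\,dz/z^{-j}e\cO\,dz$ is bijective for non-resonant $a$. For resonant $a$ its kernel is spanned by $1$ and its cokernel by $dz/z$. We obtain a decomposition into algebraic flat subbundles,
$$
\cH=\cH_0\oplus\bigoplus_a\cH_a,\qquad\operatorname{rank}\cH_0=\sum j_a-2+\#\{\text{resonant points}\}.
$$

For an endpoint $a$ let $\varepsilon_a=[d\Psi]\in\cH_0$, where $\Psi\equiv1$ modulo $z^{\rho_a}$ at $p_a$, and $\Psi\in e_b\cO$ at the other points. For a puncture $b$ define $E_{ab}\in\operatorname{End}\cH_0$ by
$$
E_{ab}[\omega]=(\Res_{p_b}\omega)\,\varepsilon_a .
$$
Put $E_{ab}=0$ if $a$ is not an endpoint or $b$ is not a puncture. All products of these operators vanish. At a non-resonant point every $N_\chi$ kills $\cH_0$. At a resonant point $N_z$ restricts to $E_{aa}$.

Let $\cE$ be the span of the $E_{cc}$ over the points $c$ equal to $(2,1,1)$. Call $a$ \emph{rigid} if $k_a>2j_a$; then $\cH_a\ne0$.

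\begin{lemma}\label{L5}
Suppose that the type is not in {\rm(C)}. Then $X$ is algebraic if and only if for each $\gamma\in\mathfrak g$ there is $\lambda\in\C$ such that
$$
\gamma|_{\cH_a}=\lambda\ \text{ for all rigid }a,\qquad(\gamma-\lambda)|_{\cH_0}\in\cE .
$$
\end{lemma}

\begin{proof}
Let $X$ be algebraic. By Lemma \ref{L4}, $\gamma=\lambda+\sum N_{\chi_a}$. Since $\gamma$ is scalar on $\iota_a(B_a)$, the operator $\psi\mapsto\chi_a\psi'$ is scalar on $B_a$. Its commutator with $z$ is multiplication by $\chi_a$, so $\operatorname{ord}\chi_a\ge k-j$.

For rigid $a$ this order exceeds $j$. The operator is then nilpotent, hence zero, and $\gamma=\lambda$ on $\cH_a$. If $a$ is rigid and resonant, then $\chi_a=O(z^2)$, so $N_{\chi_a}\cH_0\subset\cH_a$. Since $\gamma$ preserves $\cH_0$, only the points $(2,1,1)$ contribute to $(\gamma-\lambda)|_{\cH_0}$.

For the converse, note that $\cH_c=0$ at a point $c=(2,1,1)$, so $E_{cc}$ extended by zero is a symmetry. It remains to show that the projector onto $\cH_a$ is a symmetry when $a$ is non-resonant and $j<k\le2j$. Put $\psi_0=z^{j-k}e$ and $\chi=\psi_0/\psi_0'$, which has order $j$. Since $\chi\psi_0\in e\cO$, we have $\chi\psi'=\psi$ for all $\psi\in B_a$. So $N_\chi$ is that projector.
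\end{proof}

Let $\cH'\subset\cH_0$ be the flat subbundle of classes with no residue at the resonant points. For algebraic $X$ outside (C), Lemma \ref{L5} has three consequences.
\begin{itemize}
\item[(i)] \emph{$G^0$ acts on $\cH'$ by scalars.} Indeed, $\cE$ kills $\cH'$.

\item[(ii)] \emph{The logarithm of any unipotent monodromy of $\cH_0$ lies in $\cE$.} Indeed, it lies in $\mathfrak g|_{\cH_0}$, and $\lambda=0$ by nilpotency. In particular, rotating $z$ at a resonant point $a$ gives $E_{aa}\in\cE$.

\item[(iii)] \emph{If a rigid point $a$ is irregular or has irrational $\rho_a$, then $\cH_0=0$ and no other point is rigid.} Indeed, the periods of $\cH_0$ and the $\kappa_b$ with $b\ne a$ do not involve $t_{a,j_a}$, whereas $\kappa_a$ is an exponential or an irrational power in this variable. By the Galois correspondence, $\mathfrak g$ contains the projector onto $\cH_a$.
\end{itemize}

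\subsection{Proof of Theorem \ref{T4}}

\noindent{\bf Types with an irregular point.}
Here $\theta$ is non-constant. The regular points and the critical points of $\theta$ outside its poles together number $\sum j_a-2$. For generic $y$ they are distinct and the critical points are simple. If there are at least two of them, then $\theta$ takes at least two values on them. Indeed, regular points move freely, and a rational function with only one finite critical value is a power map.

Suppose that $X$ is algebraic and $\sum j_a-2\ge2$. Fix an irregular point $b$, and put
$$
\omega=\Phi\,(p-p_b)^s\prod_{a\ \rm regular}(p-p_a)^{-1}dp,
$$
with $s\in\mathbb Z$ chosen so that $\omega$ is holomorphic and non-zero at infinity. Subtracting an exact form to lower the pole at $p_b$, we obtain an algebraic section of $\cH'$.

Rescale the coordinates $z$ so that $\theta$ becomes $\lambda\theta$, and let $\lambda\to\infty$ along a generic ray. Each of the above points $c$ has a contour of steepest descent. It passes through $c$ if $c$ is critical, starts at $c$ if $c$ is an endpoint, and is a Hankel loop around $c$ otherwise. Integration over it is a flat functional on $\cH'$, and the exact form contributes nothing. By Laplace's method, the period of $\omega$ is asymptotic to a non-zero multiple of a power of $\lambda$ times $e^{\lambda\theta(c)}$. So some ratio of these periods is transcendental, contrary to (i).

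Hence $\sum j_a\le3$, and three cases remain.
\begin{itemize}
\item For $\{(7,2,4)\}$ we have $\cH=\cH_a$. Lemma \ref{L5} shows that $X$ is algebraic. This is (A).
\item For $\{(7,3,4)\}$ the point is rigid and $\cH_0\ne0$. This is excluded by (iii).
\item For $\{(k,2,4-\rho),(7-k,1,\rho)\}$ we have $\cH_0\neq0$, so (iii) gives $k\le4$. The regular point is then rigid, so $\rho\in\mathbb Q$ by (iii). If it were resonant we would have $E_{aa}\ne0$ and $\cE=0$, contrary to (ii). This is (B).
\end{itemize}
Conversely, in case (B) use the slice on which both $p_a$ and the coefficient $t_{b,1}$ of the irregular point are fixed. There $\cH_0$ has constant periods, and $\kappa_a$ is algebraic at the only rigid point. So Lemma \ref{L5} applies with $\lambda=0$.

\medskip\noindent{\bf Regular types: the periods.}
Let all points be regular. Remove the non-integral points and the punctures from $\PP^1$, and consider twisted cycles whose boundary lies at the endpoints. At a resonant endpoint, integrals are regularised by subtracting $(\Res\omega)\log z$.

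The integrals over these cycles are flat functionals on $\cH_0$. If they all vanish on $\omega$, then $\omega$ has a primitive in $\cM$. So they span $\cH_0^*$. By a count of dimensions they identify $\cH_0$ with the corresponding relative twisted cohomology; compare \cite{Mat}.

Let $s$ be the number of non-integral points; $s\ne1$ because $\sum\rho_a=4$. If $s>0$, the $\varepsilon_a$ are independent, and so are the residues at the punctures. If $s=0$, the only relation in each family is that its sum vanishes.

\medskip\noindent{\bf Regular types: sufficiency.}
In cases (C), (D) and (G) all $\kappa_a$ are algebraic. So are the periods of $\cH_0$:
\begin{itemize}
\item in (C) they are residues of rational forms, or regularised values of rational primitives;
\item in (D) either the $\varepsilon_a$ form a basis of $\cH_0$, or the residues form a basis of $\cH_0^*$;
\item in (G) the monodromy is finite and the singularities are regular.
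\end{itemize}
Thus $\mathfrak g=0$ in these cases.

In case (F) use the slice on which the three $p_a$ are fixed. There $\kappa_a={\rm const}\cdot t_{a,1}^{\rho_a}$ is algebraic for rigid $a$. The period matrix of $\cH_0$ is a constant matrix times $\exp(\sum E_{cc}\log t_{c,1})$, summed over the points $(2,1,1)$. So Lemma \ref{L5} applies with $\lambda=0$.

In case (E) there is one rigid point. If neither point is resonant, then $\cH_0=0$ and Lemma \ref{L5} applies. If exactly one is resonant, we are in (C). Otherwise the type is $\{(2,1,1),(5,1,3)\}$. Then $E_{22}=E_{11}\in\cE$, and the argument for (F) applies.

\medskip\noindent{\bf Regular types: necessity.}
Let $X$ be algebraic and not in (C). When an integral point $p_a$ goes once around another one, $p_b$, a path ending at either point acquires a loop around the other. The monodromy on $\cH_0$ is therefore $1\pm2\pi i(E_{ab}+E_{ba})$. By (ii),
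\begin{equation}\label{U}
E_{ab}+E_{ba}\in\cE\quad\text{for all integral points }a,b,\text{ equal or not.}
\end{equation}

\emph{The case $s=0$.} Let there be $r$ resonant points, $u$ other endpoints and $v$ other punctures. Let $r_2\le r$ be the number of points $(2,1,1)$. Outside (C) we have $r+u\ge2$ and $r+v\ge2$, so (\ref{U}) forces $r\ge1$. Omit one resonant point. The remaining $\varepsilon_a$ are independent, and so are the remaining residues. Hence (\ref{U}) gives
$$
\tfrac12r(r-1)+(r-1)(u+v)+uv\le\dim\cE\le r_2 .
$$
If $r=1$, then $u=v=r_2=1$, which falls under (F). If $r=2$ and $u+v=0$, then $r_2\ge1$, which falls under (E). If $r=2$ and $u+v>0$, then $u+v=1$ and $r_2=2$. The third point is then $(3,1,2)$, which is resonant, a contradiction. If $r\ge3$, then $r=r_2=\ell=3$, contrary to $\sum k_a=7$.

\emph{The case $s\ge2$.} Now the non-zero $E_{ab}$ are independent. By (\ref{U}), either there are no punctures, or there are no endpoints, or the only integral point is $(2,1,1)$.

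If $\ell=2$, then either (E) holds, or both points are rigid and (iii) gives (D). If $\ell=3$, then $\cH_0\neq0$ and (iii) gives (F). Assume from now on that $\ell\ge4$.

Let $s=2$. There are two integral points $a,b$, both endpoints or both punctures, and $\cH'=\cH_0$. Move $p_a$ around a non-integral point $p_c$. This multiplies $\varepsilon_a$, or the residue at $p_a$, by $\exp(\pm2\pi i\rho_c)$, and fixes the corresponding object at $p_b$. A power of this monodromy lies in $G^0$, so $\rho_c\in\mathbb Q$ by (i). This is (D).

Let $s\ge3$, and suppose that $a$ is an endpoint. Move $p_a$ along the commutator of loops around two non-integral points. On $\cH'$ the monodromy is
$$
[\omega]\mapsto[\omega]\pm\Big(\oint\omega\Big)\varepsilon_a,
$$
where the integral is over the Pochhammer cycle traced by $p_a$. This cycle is non-zero in the twisted homology of the sphere with $s\ge3$ points removed. So the monodromy is unipotent and non-trivial, contrary to (i). If there are punctures but no endpoints, then $\cH'=\cH_0$ is Poincar\'e dual to the cohomology with the inverse twist in which the punctures become endpoints. We get the same contradiction.

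Hence $s=\ell$, and $\cH_0$ is the Lauricella system of Sect.~\ref{sec:gen}. By (i), its monodromy is finite modulo scalars. Its rank is at least two, so the reflections show that all $\rho_a+\rho_b$ are rational, and therefore all $\rho_a$ are rational. The determinants are then roots of unity of bounded order, so the monodromy is finite. This is (G), and Theorem \ref{T4} is proved. \hfill$\square$

\section{Concluding remarks}

\begin{itemize}
\item The $(n+1)(n-4)$ moduli can be read off from Sect.~\ref{sec:per}. There are $2n-4$ independent exponents $\rho_a$, and $n(n-5)$ parameters for the $n$-dimensional subspace $V$ of the $(2n-5)$-dimensional space $\cH^*$.

\item For $n\ge6$ we have bounded the dimension of $\cP_n\setminus\cP_n^0$, but have not listed its components. All integrable systems with an irrational dispersion curve lie there.

\item It is also asked in \cite{DFKN} which homology classes of $\Gr(3,5)$ contain integrable fourfolds. Theorem \ref{T4} reduces this to finding the classes of the linearly degenerate fourfolds and of the series (A)--(G). We have not carried out that computation.
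\end{itemize}

\end{document}
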